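\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\ahom}{\bar{\mathbf{a}}}
\newcommand{\cu}{\square}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\HS}{\mathrm{HS}}
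\newcommand{\uL}{\underline{L}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Sharp rates in the scaling limit of the\\ continuous solid-on-solid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate in the central limit theorem for the continuous solid-on-solid model in $\Z^d$, $d\ge2$. A linear statistic at scale $R$ lies at total variation distance of exact order $R^{-d}$ from the set of normal laws, and at distance $O(R^{-1})$, with an explicit leading term, from its limit. On a torus of side $N$, the Fourier modes of wavelength larger than $\ell$ are jointly asymptotically Gaussian in total variation if and only if $\ell\gg N^{1/3}$.
\end{abstract}

\section{Introduction}

The continuous solid-on-solid (SOS) model is the random gradient field on $\Z^d$, $d\geq2$, with formal law
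\begin{equation}\label{e.mu}
d\mu=\frac1Z\exp\Bigl(-\sum_e|\nabla\phi(e)|\Bigr)\,d\phi .
\end{equation}
The sum runs over the edges $e=(x,x+e_i)$, and $\nabla\phi(e)=\phi(x+e_i)-\phi(x)$. A constant in front of the sum would only rescale $\phi$. To be precise, $\mu$ is the limit of the measures with zero boundary values outside large cubes. For $\f\in C_c^\infty(\R^d;\R^d)$, Armstrong and Wu~\cite{AW23} proved that
\[
F_R:=R^{-d/2}\sum_{x\in\Z^d}\sum_{i=1}^d\f_i\Bigl(\frac xR\Bigr)\bigl(\phi(x+e_i)-\phi(x)\bigr)
\]
converges in law to the normal variable predicted by the Gaussian free field (GFF). Their proof uses the ergodic theorem and gives no rate. Our first result gives the optimal rate, in total variation. Throughout, $\Lambda(t):=\log(2+t)$ if $d=2$, and $\Lambda(t):=1$ if $d\ge3$.

\begin{theorem}[Sharp rate in the central limit theorem]\label{t.rate}
There is a constant $\ahom(d)>0$ with the following property. Let $\f\in C_c^\infty(\R^d;\R^d)$ with $\nabla\cdot\f\not\equiv0$, and set
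\[
\sigma^2:=\frac1{\ahom}\int(\nabla\cdot\f)\,(-\Delta)^{-1}(\nabla\cdot\f),\qquad
b:=-\frac1{\ahom}\int(\nabla\cdot\f)\,(-\Delta)^{-1}\sum_{i=1}^d\partial_i^2\f_i .
\]
There are $c,C\in(0,\infty)$, depending on $d$ and $\f$, such that for all $R\geq C$,
\begin{gather}
cR^{-d}\le\inf_{m,v}\dtv\bigl(F_R,\Nor(m,v)\bigr)\le\dtv\bigl(F_R,\Nor(0,\var F_R)\bigr)\le CR^{-d},\label{e.rate}\\
\bigl|\var F_R-\sigma^2-bR^{-1}\bigr|\le CR^{-2}\Lambda(R).\label{e.var}
\end{gather}
Consequently,
\begin{equation}\label{e.limit}
\dtv\bigl(F_R,\Nor(0,\sigma^2)\bigr)=\frac{|b|}{\sqrt{2\pi e}\,\sigma^2}\,R^{-1}+O\bigl(R^{-2}\Lambda(R)\bigr).
\end{equation}
\end{theorem}

The order $R^{-1}$ in~\eqref{e.limit} is attained: $b>0$ for $\f=(u,\partial_1u,0,\dots,0)$ with $u\not\equiv0$ radial. This term is an effect of the discretization. If $\f_i$ is evaluated at the midpoint of each edge, the same proof gives the theorem with $b=0$.

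Our second result concerns a growing number of statistics. Let $\mu_N$ be the measure~\eqref{e.mu} on the torus $\T=(\Z/N\Z)^d$, and let $\gamma_N$ be the centered Gaussian measure with the same covariance. For a set $K$ of nonzero frequencies in $\T^*:=\frac{2\pi}N\Z^d\cap(-\pi,\pi]^d$, let $d_K$ denote the total variation distance between the laws of the Fourier coefficients $(\hat\phi(k))_{k\in K}$ under two measures. Put $K_\ell:=\{k\in\T^*:0<|k|\le1/\ell\}$.

\begin{theorem}[Threshold for joint Gaussianity]\label{t.modes}
There are constants $\ahom_N\to\ahom$, and $c,C$ depending only on $d$, such that the following hold for $N\ge C$ and $1\le\ell\le N/(4\pi)$. Let $\gamma^{\mathrm{GFF}}_N\propto\exp(-\frac12\ahom_N\sum_e|\nabla\phi(e)|^2)\,d\phi$.
\begin{enumerate}
\item[(a)] For every set $K$ of nonzero frequencies, $d_K(\mu_N,\gamma_N)\le C|K|^{3/2}N^{-d}$.
\item[(b)] $d_{K_\ell}(\mu_N,\gamma_N^{\mathrm{GFF}})\le C(N/\ell)^{d/2}\ell^{-2}\Lambda(\ell)$.
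\item[(c)] For $\gamma=\gamma_N$ and for $\gamma=\gamma_N^{\mathrm{GFF}}$, we have $d_{K_\ell}(\mu_N,\gamma)\ge1-(1+cN^d\ell^{-3d})^{-1}$.
\end{enumerate}
In particular, $d_{K_\ell}(\mu_N,\gamma_N)\to0$ if and only if $\ell/N^{1/3}\to\infty$.
\end{theorem}

Thus any $o(N^{2d/3})$ modes are jointly Gaussian, and this cannot be improved. In $d=2$, no test can tell the SOS field from the GFF using only wavelengths $\ell\gg(N\log N)^{1/3}$, whereas an explicit test succeeds when $\ell\ll N^{1/3}$. The method also applies to individual heights.

\begin{corollary}\label{c.point}
Let $d=2$ and $|x|\ge2$. Then $v_x:=\var_\mu[\phi(x)-\phi(0)]=(\pi\ahom)^{-1}\log|x|+O(1)$, and
\[
c(\log|x|)^{-2}\le\dtv\bigl(\phi(x)-\phi(0),\Nor(0,v_x)\bigr)\le C(\log|x|)^{-2}.
\]
\end{corollary}

Two points are left open. We do not know whether the logarithm $\Lambda$ can be removed in $d=2$, and we do not prove that (b) is sharp in $d\geq3$. Like~\cite{AW23}, we treat only zero slope.

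\smallskip

Convergence to the GFF was first proved for uniformly convex potentials by Naddaf and Spencer~\cite{NS}; see also~\cite{GOS}. For such potentials, algebraic rates with a small exponent, and a local limit theorem, were obtained in~\cite{AW22,Wu}. Beyond uniform convexity, scaling limits are known for certain Gaussian mixtures~\cite{BiSp,Ye}, for a large class of nonconvex potentials of quadratic growth~\cite{BCS}, and for uniform Lipschitz surfaces on the triangular lattice~\cite{OAI}. These are qualitative statements. We are not aware of a previous rate for the SOS model, or of matching bounds such as~\eqref{e.rate} for any non-Gaussian gradient model in $d\ge2$.

As in~\cite{BS,AW23}, we write the field as a Gaussian field on a random resistor network. The difficulty is that the conductances are dependent and not even integrable. The quantitative theory of homogenization based on spectral gap inequalities~\cite{GO}, including its degenerate versions~\cite{AN,BK,GQ}, needs moments of the conductances and does not apply directly.

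Our starting point is that the square roots of the resistances have a law which is more log-concave than the standard Gaussian. This is a variant of the log-concavity in logarithmic variables found by Brydges and Spencer~\cite{BS}. The main estimate, Proposition~\ref{p.moment}, then bounds the moments of a current by its sources and by the \emph{expectation} of the electric field. That expectation is a bounded Fourier multiplier applied to the sources, so no large-scale Lipschitz theory is needed. The idea of recovering high moments from low ones by a functional inequality is due to Marahrens and Otto~\cite{MO}, and the combination of hole filling with an absorption argument follows~\cite{GNO,JO,GQ}. Test functions that are constant on clusters of large conductances were used in~\cite{AW23}; see also~\cite{AD}. For Theorem~\ref{t.modes} we prove a normal approximation bound for Gaussian mixtures by interpolation, in the spirit of~\cite{Cha}. Other bounds for conditionally Gaussian vectors can be found in~\cite{CP}.

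\smallskip

Section~\ref{s.reduction} sets up the resistor network, and Section~\ref{s.perco} controls its small resistances. Section~\ref{s.homog} contains the moment estimate and the expansion of the covariance. The results above are proved in Section~\ref{s.clt}. Standard inequalities are recalled in the appendix.

\section{Reduction to a random resistor network}\label{s.reduction}

Constants $c,C$ depend only on $d$ and on the exponents under consideration. We assume that $N$ is larger than such a constant. We write $\|\cdot\|_p$ for $\ell^p$ norms, $\|\cdot\|_{\uL^p(B)}$ for their averaged versions over a set $B$, and $\|\cdot\|_{L^p}$ for norms in probability. The initial vertex of an edge $e$ is $e^-$, and $\cu_L(x):=x+[-L,L]^d$. A cube that does not embed in $\T$ is read as $\T$.

\subsection{Finite volume}

Let $G$ be a finite connected graph with oriented edges, and consider~\eqref{e.mu} on $G$, for functions modulo constants. A \emph{field} is a function on the edges. It is \emph{divergence-free} if it is orthogonal to all gradients for the product $\langle f,g\rangle=\sum_e\bar f_eg_e$. On each edge we insert the identity
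\[
e^{-|t|}=\sqrt{2/\pi}\int_0^\infty\exp\Bigl(-\frac{t^2}{2s^2}-\frac{s^2}2\Bigr)\,ds .
\]
This gives a joint law for $(\phi,s)$. By the matrix-tree theorem, the law of $s=(s_e)$ is
\begin{equation}\label{e.nu}
d\nu_G\propto e^{-|s|^2/2}\,\mathcal Z(s)^{-1/2}\,ds,\qquad
\mathcal Z(s):=\sum_{\mathcal T\text{ spanning tree}}\ \prod_{e\in\mathcal T}s_e^{-2}.
\end{equation}
We call $r_e:=s_e^2$ the \emph{resistance} of $e$, and we identify $s$ and $r$ with multiplication operators. Let $P$ be the orthogonal projection onto $\{s^{-1}\nabla u\}$, and $P^\perp:=I-P$. Given $s$, the field $\nabla\phi$ is a centered Gaussian with covariance
\[
T:=sPs,\qquad 0\le T\le r .
\]

Each term of $\mathcal Z$ is a log-convex function of $s$, so $\log\mathcal Z$ is convex. Write $\partial_e:=\partial/\partial s_e$ and $\partial:=(\partial_e)_e$. Proposition~\ref{p.BL} gives, for $p\ge2$,
\begin{equation}\label{e.SG}
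\var X\le\E|\partial X|^2,\qquad\|X-\E X\|_{L^p}\le C\|\,|\partial X|\,\|_{L^p}.
\end{equation}

For fields $f,g$, define the current $J=J[f,g]$ and the electric field $U=U[f,g]$ by
\[
sJ:=P(sf)+P^\perp(g/s),\qquad U:=rJ .
\]
Equivalently, $U=rJ$, $U-g$ is a gradient, and $J-f$ is divergence-free. We abbreviate $J[f]:=J[f,0]$. Then $U[f,0]=Tf$ and $\langle f,Tf\rangle=\|sJ[f]\|_2^2$.

Differentiating $U=rJ$ gives $s^{-1}\partial_eU-s\,\partial_eJ=2J_e\mathbf 1_e$. Here $s^{-1}\partial_eU$ lies in the range of $P$, and $s\,\partial_eJ$ lies in the range of $P^\perp$. Hence
\begin{equation}\label{e.deriv}
\partial_eU=2J_e\,sP\mathbf 1_e,\qquad\partial_eJ=-2J_e\,s^{-1}P^\perp\mathbf 1_e .
\end{equation}
In particular, for real $f,f'$,
\begin{equation}\label{e.derivT}
\partial_e\langle f,Tf'\rangle=2s_eJ_e[f]J_e[f'],\qquad s_e\partial_eP_{e'e'}=2P_{ee'}^2-2P_{ee}\mathbf 1_{\{e=e'\}} .
\end{equation}
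We also have Kirchhoff's formula $s_e\partial_e\log\mathcal Z=-2P_{ee}$.

For a proper subset $V$ of the vertices, let $G_V$ be the graph obtained by merging all other vertices and deleting loops. The monotonicity in the next lemma is analogous to that used in~\cite{Buc}.

\begin{lemma}\label{l.cond}
Conditionally on all other coordinates of $s$,
\begin{equation}\label{e.cond}
\P[s_e\le t\mid\cdot\,]\le t,\qquad\P[s_e>t\mid\cdot\,]\le e^{-t^2/2},\qquad\E[r_e\mid\cdot\,]\le2 .
\end{equation}
Moreover, the conditional law of $s$ on the edges of $G_V$, given its other coordinates, stochastically dominates $\nu_{G_V}$.
\end{lemma}

\begin{proof}
By~\eqref{e.nu}, the conditional density of $s_e$ is proportional to $te^{-t^2/2}(t^2+\rho_e)^{-1/2}$, where $\rho_e$ is the effective resistance between the endpoints of $e$ in $G\setminus e$. Comparing likelihood ratios, we see that this law is stochastically increasing in $\rho_e$. It therefore lies between the half-normal law ($\rho_e=0$) and the law $te^{-t^2/2}dt$ ($\rho_e=\infty$), which gives~\eqref{e.cond}. By Rayleigh's principle, $\rho_e$ increases with $s$ and decreases when vertices are merged. The monotone coupling of the two heat-bath chains (Holley's argument) gives the last claim.
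\end{proof}

From now on $G=\T$, unless we say otherwise. We identify $\xi\in\mathbb C^d$ with the constant field equal to $\xi_i$ on the edges of direction $i$. Let $x_e$ be the midpoint of $e$, and set
\[
\chi_k(e):=\exp(ik\cdot x_e),\qquad\hat f(k)_i:=\sum_{e\parallel e_i}f_e\,\overline{\chi_k(e)},\qquad
\n_k:=\frac{(\sin(k_i/2))_{i\le d}}{|(\sin(k_i/2))_{i\le d}|},
\]
with $\n_k:=0$ for $k\in2\pi\Z^d$. The field $\chi_k\n_k$ is a multiple of the gradient of $e^{ik\cdot x}$. So the orthogonal projection $\Pi$ onto gradients has symbol $\Pi_k=\n_k\otimes\n_k$. The operator $\E T$ commutes with translations and satisfies $0\le\E T=\Pi(\E T)\Pi\le2$. Its symbol is therefore $m_N(k)\Pi_k$ with $0\le m_N(k)\le2$, and
\begin{equation}\label{e.spectral}
\var_{\mu_N}\langle f,\nabla\phi\rangle=N^{-d}\sum_{k\in\T^*\setminus0}m_N(k)\,|\n_k\cdot\hat f(k)|^2 .
\end{equation}

\subsection{Infinite volume}

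All our estimates are proved on the torus, uniformly in $N$. The next lemma transfers them to $\mu$.

\begin{lemma}\label{l.limit}
The finite-dimensional distributions and the covariances of $\nabla\phi$ under $\mu_N$ converge to those under $\mu$.
\end{lemma}

\begin{proof}
Let $G_L$ be $\Z^d$ wired outside $\cu_L(0)$. Let $T^L$ and $T^\T$ be the conditional covariances on $G_L$ and on $\T$, where $N>2L+2$. By Lemma~\ref{l.cond} and the formula $\langle f,Tf\rangle=\sup_u(2\langle f,\nabla u\rangle-\|s^{-1}\nabla u\|_2^2)$, there is a coupling in which $T^L\le T^\T$ on fields supported in $G_L$. The same holds with $\T$ replaced by any larger wired cube.

Set $t_G(e):=\E|\nabla\phi(e)|=\sqrt{2/\pi}\,\E\sqrt{T_{ee}}$. By scaling, $\sum_et_G(e)$ is the number of vertices of $G$ minus one. Hence $t_\T(e)=(1-N^{-d})/d$, and the average of $t_{G_L}$ over the edges of any one direction tends to $1/d$. Given $e$ and $L$, for large $L'$ the cube $\cu_{L'}(0)$ contains every translate of $\cu_L(0)$ that meets $e$. So $t_{G_{L'}}(e)$ is at least that average. Since also $t_{G_{L'}}(e)\le1/d$, we get $t_{G_{L}}(e)\to1/d$.

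It follows that $(T^\T_{ee})^{1/2}-(T^L_{ee})^{1/2}\to0$ in $L^1$ as $L\to\infty$, uniformly in $N>2L+2$. The variables $T_{ee}\le r_e$ have uniformly bounded moments, and $T^\T-T^L$ is positive semidefinite. So each entry of $T^\T-T^L$ tends to zero in $L^1$. The characteristic functions $\E\exp(-\frac12\langle f,Tf\rangle)$ of the two sequences therefore converge to a common limit, and so do the covariances.
\end{proof}

\section{Percolation estimates for small resistances}\label{s.perco}

Call $e$ \emph{short} if $s_e\le\delta$. By~\eqref{e.cond}, the short edges are dominated by Bernoulli percolation with parameter $\delta$. Let $\mathcal C(x)$ be the set of vertices joined to $x$ by short edges, and $D(x):=|\mathcal C(x)|$. We fix $\delta(d)\in(0,1)$ so small that, by counting trees,
\begin{equation}\label{e.cluster}
\P[D(x)\ge n]\le Ce^{-n}.
\end{equation}

For $B\subseteq\T$, let $\varrho(B)$ be the minimum of $1$ and of the numbers $\max_{e\in\mathfrak c}r_e$, where $\mathfrak c$ ranges over the cycles in $B$. Define $\varrho^*$ in the same way using the noncontractible cycles of $\T$.

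\begin{lemma}\label{l.cycles}
If $q<\frac52$, then $\E\varrho(B)^{-q}\le C|B|$. For any $q$, if $N\ge2q+1$ then $\E(\varrho^*)^{-q}\le CN^d$.
\end{lemma}

\begin{proof}
By~\eqref{e.cond}, a given cycle of length $n$ has $s\le t$ on all its edges with probability at most $t^n$. For $n=4$ we gain one more factor of $t$. Indeed, let $x$ be a vertex of the cycle and $e,e'$ its two edges at $x$. The density of $\nu_{G_{\{x\}}}$ is at most $Cs_ee^{-|s|^2/2}$. So by Lemma~\ref{l.cond}, the conditional probability of $\{s_e,s_{e'}\le t\}$, given the edges not incident to $x$, is at most $Ct^3$.

There are at most $|B|(2d)^n$ cycles of length $n$ in $B$. For $t\le1/(4d)$ we obtain $\P[\varrho(B)\le t^2]\le C|B|t^5$ and $\P[\varrho^*\le t^2]\le2N^d(2dt)^N$. Both claims follow.
\end{proof}

\begin{lemma}\label{l.crude}
Let $B$ be a cube or $\T$. Let $J^B$ be the current on the graph $B$, with real data $f,g$ restricted to $B$. Then
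\[
\|J^B\|_\infty\le\|f\|_{\ell^1(B)}+d|B|\,\|g\|_{\ell^1(B)}/\varrho(B).
\]
If $g$ is constant, the last term can be omitted when $B$ is a cube, and $\varrho(\T)$ can be replaced by $\varrho^*$.
\end{lemma}

\begin{proof}
We treat $f$ and $g$ separately. If $g=0$, the current has no directed cycle. It is then a superposition of paths from sources to sinks, of total mass at most $\|f\|_{\ell^1(B)}$.

If $f=0$, the current is a sum of at most $d|B|$ flows along cycles, each following the direction of $J^B$. If $\mathfrak c$ carries mass $t>0$, then $t\max_{\mathfrak c}r\le\sum_{e\in\mathfrak c}r_e|J^B_e|$. The last sum is the circulation of $g$ along $\mathfrak c$, because $rJ^B-g$ is a gradient. This circulation is at most $\|g\|_{\ell^1(B)}$, and it vanishes if $g$ is constant and $\mathfrak c$ is contractible.
\end{proof}

The next lemma replaces the missing integrability of the conductances.

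\begin{lemma}\label{l.W}
There are random variables $W_e$ with $\|W_e\|_{L^{9/4}}\le C$ such that $\|P^\perp(g/s)\|_2^2\le\sum_eW_e|g_e|^2$ for all fields $g$ simultaneously.
\end{lemma}

\begin{proof}
The left side is $\min_u\sum_e|g_e+\nabla u(e)|^2/r_e$. In each cluster $\mathcal C$, choose a spanning tree of short edges with minimal total resistance. Define $u$ on $\mathcal C$ so that it vanishes at one vertex and $g+\nabla u=0$ on the tree. Then $|u|^2\le|\mathcal C|\sum_{e\in\text{tree}}|g_e|^2$ on $\mathcal C$.

An edge outside these trees is either not short, or has the largest resistance in the cycle that it closes. In both cases $1/r_e\le\delta^{-2}/\varrho(\mathcal C(x))$ for each endpoint $x$ of $e$. So the inequality holds with $W_e:=CD(e^-)^2/\varrho(\mathcal C(e^-))$. On $\{D(x)=n\}$ we have $\mathcal C(x)\subseteq\cu_n(x)$. The moment bound follows by summing over $n$, using H\"older's inequality, \eqref{e.cluster}, and Lemma~\ref{l.cycles} with $\frac94<q<\frac52$.
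\end{proof}

\section{Quantitative homogenization}\label{s.homog}

\subsection{Good cubes}

A \emph{scale} is a power of $4$. Put $\omega(x):=\max\{D(y)^2:|y-x|\le1\}$.

\begin{definition}
For a scale $L\le N/10$, the pair $(x,L)$ is \emph{good} if the averages of $\omega^{2d}$ and of $r^d$ over $\cu_{4L}(x)$ are both at most $K_0$.
\end{definition}

If $K_0(d)$ is large enough, then for every $A<\infty$,
\begin{equation}\label{e.good}
\P[(x,L)\text{ is not good}]\le C_AL^{-A}.
\end{equation}
Indeed, by~\eqref{e.cond} the $r_e$ are dominated by independent exponential variables, for which this is standard. For $\omega$, pass to the dominating Bernoulli percolation and truncate $D$ at $n:=\lceil L^{1/10}\rceil$. By~\eqref{e.cluster}, the truncation has no effect outside an event of probability $CL^de^{-n}$. The truncated variables $\omega^{2d}$ have bounded mean and are at most $n^{4d}$. They split into $Cn^d$ families, each consisting of at least $c(L/n)^d$ independent variables. Hoeffding's inequality now gives~\eqref{e.good}.

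On a good cube, $D\le CL^{1/4}$. We fix $L_1(d)\geq100$ such that this implies $D\le L/10$ when $L\ge L_1$.

We call $u$ \emph{harmonic} in a cube if $\nabla u/r$ has zero divergence at its interior vertices. We set $\En_u(x,L):=\sum_{e\subset\cu_L(x)}|\nabla u(e)|^2/r_e$. For a field $h$, let $(h)_\lambda(z)\in\R^d$ be the vector whose $i$th coordinate is the average of $h(z',z'+e_i)$ over $z'\in\cu_\lambda(z)$.

\begin{lemma}\label{l.cacc}
Let $(x,L)$ be good, $L\ge L_1$, and let $u$ be harmonic in $\cu_{4L}(x)$. Then, for some $\vartheta(d)<1$ and all integers $1\le\lambda\le L$,
\begin{align}
\En_u(x,L)&\le\vartheta\,\En_u(x,4L),\label{e.hole}\\
\En_u(x,L)&\le C(\lambda/L)^{1/2}\,\En_u(x,4L)+C\sum_{z\in\cu_{2L}(x)}|(\nabla u)_\lambda(z)|^2.\label{e.reverse}
\end{align}
\end{lemma}

\begin{proof}
We drop $x$ from the notation. Let $\zeta_0$ be a $C/L$-Lipschitz cutoff, equal to $1$ on $\cu_{4L/3}$ and to $0$ outside $\cu_{5L/3}$. Put $\zeta(z):=\min_{\mathcal C(z)}\zeta_0$. Then $\zeta=1$ on $\cu_{L+1}$. Moreover $\nabla\zeta(e)=0$ unless $e$ is not short and lies in $\mathcal A:=\cu_{2L}\setminus\cu_L$, and $|\nabla\zeta(e)|^2\le C\omega(z)L^{-2}$ for each endpoint $z$ of $e$.

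Let $v:=u-t$, with $t$ a constant. For $e=(z,z')$ we have the identity
\[
|\nabla(\zeta v)(e)|^2=\nabla v(e)\,\nabla(\zeta^2v)(e)+v(z)v(z')|\nabla\zeta(e)|^2 .
\]
Divide by $r_e$ and sum over $e$. The first term on the right sums to zero by harmonicity. With $q:=\frac{4d}{2d-1}$, H\"older's inequality and goodness give
\begin{equation}\label{e.cacc}
\En_u(L)\le CL^{-2}\sum_{\mathcal A}\omega\,(u-t)^2\le CL^{d-2}\|u-t\|^2_{\uL^q(\mathcal A)} .
\end{equation}

Let $q_\pm:=\frac{2d}{d\mp1}$, so that $q_-<2<q<q_+$. For $B=\mathcal A$ or $B=\cu_{3L}$, H\"older's inequality and the bound on $r^d$ give
\begin{equation}\label{e.holder}
\|\nabla u\|^2_{\uL^{q_-}(B)}\le CL^{-d}\sum_{e\subset B}|\nabla u(e)|^2/r_e .
\end{equation}
By~\eqref{e.cacc}, \eqref{e.holder} and Lemma~\ref{l.sobolev} on $\mathcal A$, we get $\En_u(L)\le C(\En_u(2L)-\En_u(L))$. This gives~\eqref{e.hole}.

Let $u_\lambda(z)$ be the average of $u$ over $\cu_\lambda(z)$. The $\uL^{q_-}(\cu_{2L})$ norm of $u-u_\lambda$ is at most $C\lambda\|\nabla u\|_{\uL^{q_-}(\cu_{3L})}$. By Lemma~\ref{l.sobolev}, its $\uL^{q_+}(\cu_{2L})$ norm is at most $CL\|\nabla u\|_{\uL^{q_-}(\cu_{3L})}$. Since $\frac1q=\frac1{4q_-}+\frac3{4q_+}$, interpolation and Lemma~\ref{l.sobolev} for $u_\lambda$ give
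\[
\inf_t\|u-t\|_{\uL^q(\cu_{2L})}\le CL(\lambda/L)^{1/4}\|\nabla u\|_{\uL^{q_-}(\cu_{3L})}+CL\|(\nabla u)_\lambda\|_{\uL^2(\cu_{2L})}.
\]
Together with~\eqref{e.cacc} and~\eqref{e.holder}, this proves~\eqref{e.reverse}.
\end{proof}

Fix $p>2$, and let $\kappa(p,d)\in(0,\frac12]$ be chosen in the next proof. For a scale $L\le N/40$, we call $(y,L)$ \emph{regular} if $(x,L')$ is good for all $x\in\cu_L(y)$ and all scales $L'\in[L^\kappa,N/10]$. By~\eqref{e.good}, this fails with probability at most $C_AL^{-A}$, for every $A$.

\begin{lemma}\label{l.gain}
There is $\alpha(p,d)>0$ such that, if $(y,L)$ is regular, $L^\kappa\ge L_1$, and $u$ is harmonic in $\cu_{4L}(y)$, then
\[
\sum_{e^-\in\cu_L(y)}|\nabla u(e)/r_e|^p\le CL^{-\alpha}\,\En_u(y,4L)^{p/2}.
\]
\end{lemma}

\begin{proof}
Write $j:=\nabla u/r$, let $l$ be the smallest scale with $l\ge L^\kappa$, and let $x=e^-\in\cu_L(y)$. We claim that
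\begin{equation}\label{e.flux}
j_e^2\le Cl\,\En_u(x,l).
\end{equation}
This is clear if $e$ is not short or $j_e=0$. Otherwise let $V$ be the set of vertices of $\mathcal C(x)$ at which $u$ is at least as large as at both endpoints of $e$. The net current out of $V$ is zero. On the edges joining $V$ to $\mathcal C(x)\setminus V$, which include $e$, all currents flow the same way. So $|j_e|$ is at most the sum of $|j|$ over the edges leaving $\mathcal C(x)$. These edges are not short, they lie in $\cu_l(x)$, and there are at most $Cl$ of them. This proves~\eqref{e.flux}.

Iterating~\eqref{e.hole} from $l$ to $L$ gives $\En_u(x,l)\le CL^{-\beta}\En_u(y,4L)$, with $\beta(d)>0$. Also $\sum_x\En_u(x,l)\le Cl^d\,\En_u(y,4L)$. The sum in the lemma is therefore at most $Cl^{d+p/2}L^{-\beta(p/2-1)}\En_u(y,4L)^{p/2}$. Put $\alpha:=\frac\beta2(\frac p2-1)$ and choose $\kappa$ with $\kappa(d+\frac p2)\le\alpha$.
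\end{proof}

\subsection{Moment bounds for currents}

\begin{proposition}\label{p.moment}
Let $p>2$, and let $f,g$ be deterministic fields. Assume that $p<\frac52$ or that $g$ is constant. Then $J=J[f,g]$ and $U=rJ$ satisfy
\[
\E\|J\|_p^p\le C\bigl(\|f\|_p^p+\|g\|_p^p+\|\E U\|_p^p\bigr).
\]
\end{proposition}

\begin{proof}
We may take $f$ and $g$ real. Write $\En(y,L):=\sum_{e\subset\cu_L(y)}r_eJ_e^2$ and $\mathcal D(B):=\sum_{e\subset B}(|f_e|^p+|g_e|^p+|\E U_e|^p)$.

\emph{Step 1. The sources.} For $B=\cu_{4L}(y)$ or $B=\T$, set
\[
S_B:=|B|^p\Bigl((1+\max_Br)\|J^B\|_\infty+\max_B|\E U|\Bigr)^p .
\]
By Lemmas~\ref{l.cycles} and~\ref{l.crude}, \eqref{e.cond} and H\"older's inequality, there are $t>1$ and $C_0$, depending on $p$ and $d$, such that
\begin{equation}\label{e.S}
\|S_B\|_{L^t}\le C|B|^{C_0}\mathcal D(B).
\end{equation}
This is the only place where we use the assumption on $p$ and $g$. The case $B=\T$ shows that $J$ and $U$ have finite $p$th moments, and it proves the proposition for bounded $N$.

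On $B=\cu_{4L}(y)$ we have $r(J-J^B)=\nabla u$ with $u$ harmonic. So Lemma~\ref{l.gain} gives, for regular $(y,L)$ with $L$ large,
\begin{equation}\label{e.in}
\sum_{e^-\in\cu_L(y)}|J_e|^p\le CL^{-\alpha}\En(y,4L)^{p/2}+CS_{\cu_{4L}(y)} .
\end{equation}

\emph{Step 2. Fluctuations of spatial averages.} Define
\[
M_\lambda(z):=\Bigl(1+\frac1{|\cu_\lambda|}\sum_{e^-\in\cu_\lambda(z)}r_e\Bigr)^{1/2},\qquad X_\lambda(z):=\frac{(U-\E U)_\lambda(z)}{M_\lambda(z)} .
\]
We claim that, for $C\le\lambda\le N/10$,
\begin{equation}\label{e.fluct}
\sum_{z\in\T}\E|X_\lambda(z)|^p\le C\lambda^{-d(p/2-1)}\,\E\|J\|_p^p .
\end{equation}
A coordinate of $X_\lambda(z)$ has the form $X=\langle h_z,U-\E U\rangle/M$. Here $M=M_\lambda(z)$, and $h_z$ is $|\cu_\lambda|^{-1}$ times the indicator of the edges of one direction that start in $\cu_\lambda(z)$. We have $M\ge1$, $|\partial M|\le|\cu_\lambda|^{-1/2}$ and $\E[MX]=0$. Hence, by~\eqref{e.SG},
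\[
|\E X|\le|\cov(M,X)|\le|\cu_\lambda|^{-1/2}\|X\|_{L^2}.
\]
By~\eqref{e.deriv},
\[
|\partial X|\le2\Bigl(\sum_ek(z,e)J_e^2\Bigr)^{1/2}+|\cu_\lambda|^{-1/2}|X|,\qquad k(z,e):=M^{-2}\bigl(P(sh_z)\bigr)_e^2 .
\]
We apply~\eqref{e.SG} and absorb the terms containing $X$, which is possible for large $\lambda$. This gives $\E|X|^p\le C\,\E(\sum_ek(z,e)J_e^2)^{p/2}$.

Since $P$ is a projection, $\sum_ek(z,e)\le M^{-2}\|sh_z\|_2^2\le|\cu_\lambda|^{-1}$. By the Cauchy--Schwarz inequality, $k(z,e)\le\sum_{e'}h_z(e')P_{ee'}^2$, so $\sum_zk(z,e)\le1$. Jensen's inequality now yields, for every $s$,
\[
\sum_z\Bigl(\sum_ek(z,e)J_e^2\Bigr)^{p/2}\le|\cu_\lambda|^{-(p/2-1)}\|J\|_p^p ,
\]
and~\eqref{e.fluct} follows.

\emph{Step 3. Iteration towards larger scales.} Let $\eps$ be a negative power of $4$, and let $(y,L)$ be good with $L$ large. Then $M_{\eps L}\le C_\eps$ on $\cu_{2L}(y)$. Apply~\eqref{e.reverse}, with $\lambda=\eps L$, to the function $u$ of Step~1, and raise the result to the power $p/2$. We obtain
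\[
\En(y,L)^{p/2}\le C\eps^{p/4}\En(y,4L)^{p/2}+C_\eps\mathsf X(y,L)+CS_{\cu_{4L}(y)},
\]
where
\[
\mathsf X(y,L):=L^{d(p/2-1)}\sum_{z\in\cu_{2L}(y)}|X_{\eps L}(z)|^p .
\]
Set $A:=d(C_0+1)+1$, and fix $\eps$ so that $C\eps^{p/4}\le4^{-A}$. If $(y,L)$ is regular, we can iterate this inequality from $4L$ up to the largest scale below $N/10$. There we bound $\En^{p/2}$ by $CS_\T$. Combining this with~\eqref{e.in}, we get
\begin{equation}\label{e.local}
\sum_{e^-\in\cu_L(y)}|J_e|^p\le CL^{-\alpha}\sum_{L'\ge L}(L/L')^A\,\mathsf X(y,L')+C\,\mathsf R(y,L),
\end{equation}
where
\[
\mathsf R(y,L):=\sum_{L'\ge L}(L/L')^AS_{\cu_{4L'}(y)}+(L/N)^AS_\T
\]
and the sums run over scales $L'\le N/10$.

\emph{Step 4. Absorption.} For each scale $L$, fix a maximal $L$-separated set $Y_L\subseteq\T$ for the sup norm. The cubes $\cu_L(y)$, $y\in Y_L$, cover $\T$. Each point lies in at most $C(L'/L)^d$ of the cubes $\cu_{4L'}(y)$. Hence~\eqref{e.fluct} and~\eqref{e.S} give
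\begin{equation}\label{e.sums}
\sum_{y\in Y_L}\sum_{L'\ge L}(L/L')^A\,\E\,\mathsf X(y,L')\le C\,\E\|J\|_p^p,\qquad
\sum_{y\in Y_L}\|\mathsf R(y,L)\|_{L^t}\le CL^A\mathcal D(\T).
\end{equation}

Let $L_0$ be a large scale. By Step~1 we may assume that $N\ge40L_0$. For $L_0\le L\le N/40$ and $y\in Y_L$, call $(y,L)$ \emph{active} if it is regular and one of the following holds: $L=L_0$, or $\cu_L(y)$ meets a cube $\cu_{L/4}(y')$ with $y'\in Y_{L/4}$ and $(y',L/4)$ not regular. For $L>L_0$, the probability of being active decays faster than any power of $L$.

Let $\mathcal B$ be the event that some $(y,L)$, with $y\in Y_L$ and $L$ the largest scale below $N/40$, is not regular. Its probability decays faster than any power of $N$. So $\E[\|J\|_p^p\mathbf 1_{\mathcal B}]\le C\mathcal D(\T)$, by~\eqref{e.S} and H\"older's inequality.

Outside $\mathcal B$, every vertex lies in an active cube: take the smallest scale $L\geq L_0$ at which it lies in a regular cube centered in $Y_L$. We sum~\eqref{e.local} over the active cubes and use~\eqref{e.sums}, with H\"older's inequality for the terms $\mathsf R$. The result is
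\[
\E\|J\|_p^p\le C\sum_{L\ge L_0}L^{-\alpha}\,\E\|J\|_p^p+C(L_0)\,\mathcal D(\T).
\]
The first constant does not depend on $L_0$. We choose $L_0$ so large that the first term can be absorbed.
\end{proof}

\begin{corollary}\label{c.moment}
For every field $f$,
\begin{equation}\label{e.L4}
\E\|J[f]\|_4^4\le C\Bigl(N^{-d}\sum_{k\in\T^*}|\n_k\cdot\hat f(k)|^{4/3}\Bigr)^3 .
\end{equation}
For all $k\in\T^*$, $|\xi|\le1$ and all edges $e$,
\begin{equation}\label{e.wave}
\|J_e[\chi_k\xi]\|_{L^{24}}+\|J_e[0,\chi_k\xi]\|_{L^{9/4}}+\|J_e[0,\xi]\|_{L^{360}}\le C .
\end{equation}
Moreover, $m_N(k)\ge c$ for $k\ne0$.
\end{corollary}

\begin{proof}
We have $J[f]=J[\Pi f]$, and $\E U=(\E T)f$ has Fourier transform $m_N\Pi_k\hat f$. So~\eqref{e.L4} follows from Proposition~\ref{p.moment} and the Hausdorff--Young inequality.

In each of the three cases in~\eqref{e.wave}, the law of $|J_e|$ and the number $|\E U_e|$ depend only on the direction of $e$. Now $|\E U_e|^2\le2\E[r_e|J_e|^2]$, and $\E\|sJ\|_2^2\le CN^d$ by~\eqref{e.cond} and Lemma~\ref{l.W}. Hence $|\E U_e|\le C$, and Proposition~\ref{p.moment} gives~\eqref{e.wave}.

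Finally, let $f=\chi_k\n_k$ and $J=J[f]$. Since $f$ is a gradient, $\Pi J=f$. Splitting according to whether $s_e\le t$, and using~\eqref{e.cond} and~\eqref{e.wave}, we find
\[
N^d\le\E\|J\|_2^2\le t^{-2}m_N(k)N^d+Ct^{1/2}N^d .
\]
Now take $t$ small.
\end{proof}

\subsection{Correctors and the expansion of the covariance}

For a unit vector $\xi\in\R^d$, let $J^\xi:=J[0,\xi]$ and $U^\xi:=rJ^\xi$. Thus $U^\xi-\xi$ is the gradient of the periodic corrector. By translation invariance, $\E U^\xi=\xi$. By the lattice symmetries, $\E J^\xi=\ahom_N\xi$ for a scalar $\ahom_N$. Since $J^\xi$ is divergence-free,
\begin{equation}\label{e.aN}
\E\|sJ^\xi\|_2^2=\E\langle\xi,J^\xi\rangle=\ahom_NN^d .
\end{equation}
Lemma~\ref{l.W} and the inequality $|\E U_e^\xi|^2\le2\E[r_e|J_e^\xi|^2]$ show that $\frac12\le\ahom_N\le C$.

\begin{lemma}\label{l.avg}
Let $U':=U^\xi-\xi$ and $J':=J^\xi-\ahom_N\xi$. For every deterministic field $h$,
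\[
\|\langle h,U'\rangle\|_{L^4}+\|\langle h,J'\rangle\|_{L^4}\le C\|h\|_2 .
\]
\end{lemma}

\begin{proof}
By~\eqref{e.SG} and~\eqref{e.deriv}, it suffices to show that $\E(\sum_e|v_e|^2|J_e^\xi|^2)^2\le C\|h\|_2^4$, both for $v=sJ[h]$ and for $v=sJ[0,h]$. Put
\[
H_0:=\sum_e|v_e|^2,\qquad H_1:=\sum_e|v_e|^2|J^\xi_e|^{20}.
\]
By~\eqref{e.cond} and Lemma~\ref{l.W}, $\|H_0\|_{L^{9/4}}\le C\|h\|_2^2$. Next, $\E H_1$ is a translation-invariant Hermitian form in $h$, so its norm is attained at a plane wave $h=\chi_\theta\xi'$ with $|\xi'|=1$. For such an $h$, H\"older's inequality and~\eqref{e.wave} give
\[
\E\bigl[|v_e|^2|J_e^\xi|^{20}\bigr]\le\|v_e/s_e\|_{L^{9/4}}^2\,\|r_e\|_{L^{18}}\,\|J_e^\xi\|_{L^{360}}^{20}\le C .
\]
Hence $\E H_1\le C\|h\|_2^2$ for all $h$. Two more applications of H\"older's inequality give
\[
\E\Bigl(\sum_e|v_e|^2|J_e^\xi|^2\Bigr)^2\le\E\bigl[H_0^{9/5}H_1^{1/5}\bigr]\le\bigl(\E H_0^{9/4}\bigr)^{4/5}(\E H_1)^{1/5}\le C\|h\|_2^4 .\qedhere
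\]
\end{proof}

\begin{proposition}\label{p.symbol}
For all $k\in\T^*\setminus0$, we have $|m_N(k)-\ahom_N^{-1}|\le C|k|^2\Lambda(1/|k|)$.
\end{proposition}

\begin{proof}
Write $\eta:=|k|^2\Lambda(1/|k|)$, take $\xi=\n_k$, and let $f:=\chi_k\xi$. The operator $\Pi^k:=\chi_k^{-1}\Pi\chi_k$ has symbol $\theta\mapsto\Pi_{\theta+k}$. The derivatives of order $j$ of $\Pi_\theta$ are bounded by $C\operatorname{dist}(\theta,2\pi\Z^d)^{-j}$. So for $\theta\in\T^*$,
\[
|\Pi_{\theta+k}-\Pi_\theta|^2+|\Pi_{\theta+k}+\Pi_{\theta-k}-2\Pi_\theta|\le C\min\{1,|k|^2/|\theta|^2\}.
\]
Since $|k|\ge2\pi/N$, the average of the right side over $\theta\in\T^*$ is at most $C\eta$.

We compare $J[f]$ with the modulated corrector. Its two defects are
\[
Y:=\Pi(\chi_kJ')=\chi_k(\Pi^k-\Pi)J',\qquad Z:=(I-\Pi)(\chi_kU')=-\chi_k(\Pi^k-\Pi)U',
\]
where we used $\Pi J'=0$ and $\Pi U'=U'$. Each entry of $Y$ or $Z$ has the form $\langle h,J'\rangle$ or $\langle h,U'\rangle$ with $\|h\|_2^2\le C\eta$, by Plancherel's identity. Lemma~\ref{l.avg} gives $\|Y_e\|_{L^4}^2+\|Z_e\|_{L^4}^2\le C\eta$. Setting $V:=P^\perp(Z/s)$, we deduce from~\eqref{e.cond} and Lemma~\ref{l.W} that
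\begin{equation}\label{e.defects}
\E\|sY\|_2^2+\E\|V\|_2^2\le CN^d\eta .
\end{equation}

The field $\chi_kJ^\xi-Y-\ahom_Nf$ is divergence-free, so $\ahom_NP(sf)=P(s\chi_kJ^\xi)-P(sY)$. The field $\chi_kU^\xi-Z$ is a gradient, so $P^\perp(s\chi_kJ^\xi)=V$. Therefore
\[
\ahom_N^2\langle f,Tf\rangle=\|sJ^\xi\|_2^2-\|V\|_2^2+\|P(sY)\|_2^2+2\re\langle V,sY\rangle-2\re\langle\chi_kU^\xi,Y\rangle .
\]
Take expectations. The left side gives $\ahom_N^2m_N(k)N^d$. The first term on the right gives $\ahom_NN^d$, by~\eqref{e.aN}. The next three are $O(N^d\eta)$, by~\eqref{e.defects}. For the last term, note that $\E Y=0$, that $U'$ and $J'$ are real, and that complex conjugation exchanges $\Pi^k$ and $\Pi^{-k}$. Hence
\[
2\re\E\langle\chi_kU^\xi,Y\rangle=2\re\E\langle U',\Pi^kJ'\rangle=\E\bigl\langle U',(\Pi^k+\Pi^{-k}-2\Pi)J'\bigr\rangle .
\]
By Lemma~\ref{l.avg}, $\hat U'(\theta)$ and $\hat J'(\theta)$ have $L^2$ norms at most $CN^{d/2}$. Plancherel's identity shows that this term is $O(N^d\eta)$ too.
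\end{proof}

\section{Proof of the central limit theorems}\label{s.clt}

\subsection{One linear statistic}

\begin{proposition}\label{p.one}
Let $f$ be a real field such that $F:=\langle f,\nabla\phi\rangle$ has variance $1$ under $\mu_N$. Let $\varphi$ be the characteristic function of $F$. Then
\begin{align}
\dtv(F,\Nor(0,1))&\le C\Bigl(N^{-d}\sum_{k\in\T^*}|\n_k\cdot\hat f(k)|^{4/3}\Bigr)^3,\label{e.upper}\\
\varphi(\sqrt2)-\varphi(1)^2&\ge c\,\|f\|_{4/3}^{-4}.\label{e.lower}
\end{align}
\end{proposition}

\begin{proof}
Given $s$, $F$ is normal with variance $\Sigma:=\langle f,Tf\rangle$, and $\E\Sigma=1$. For a Borel set $\mathcal B$, the function $\Psi(v):=\Nor(0,v)(\mathcal B)$ satisfies
\[
|\Psi(v)-\Psi(1)-\Psi'(1)(v-1)|\le C(v-1)^2\qquad\text{for all }v>0,
\]
uniformly in $\mathcal B$. With $J=J[f]$, it follows from~\eqref{e.SG} and~\eqref{e.derivT} that
\[
\dtv(F,\Nor(0,1))\le C\var\Sigma\le C\sum_e\E[r_eJ_e^4].
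\]
By~\eqref{e.deriv}, $J_e^4$ is nonincreasing in $s_e$. Given the other coordinates it is thus negatively correlated with $r_e$, and so $\E[r_eJ_e^4]\le2\E J_e^4$. Now~\eqref{e.L4} gives~\eqref{e.upper}.

For~\eqref{e.lower}, note that $\varphi(\sqrt2)-\varphi(1)^2=\var e^{-\Sigma/2}$. We use a Cram\'er--Rao argument. Given a deterministic field $w\ge0$, put $\mathcal S:=\sum_ew_e(r_e-1-P_{ee})$. Integration by parts in~\eqref{e.nu} shows that $\E[X\mathcal S]=\E\sum_ew_es_e\partial_eX$ for $X=1$, $X=\mathcal S$ and $X=e^{-\Sigma/2}$. There is no boundary term, because of the factor $s_e$. The first two choices and~\eqref{e.derivT} give $\E\mathcal S=0$ and
\[
\E\mathcal S^2=2\E\sum_ew_e^2(r_e+P_{ee})-2\E\sum_{e,e'}w_ew_{e'}P_{ee'}^2\le6\|w\|_2^2 .
\]
The third choice and the Cauchy--Schwarz inequality then give
\begin{equation}\label{e.CR}
\varphi(\sqrt2)-\varphi(1)^2\ge\frac1{6\|w\|_2^2}\Bigl(\E\Bigl[e^{-\Sigma/2}\sum_ew_er_eJ_e^2\Bigr]\Bigr)^2 .
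\end{equation}

Take $w=|f|^{2/3}$. Since $\Sigma=\sum_ef_er_eJ_e$, we have $\Sigma^2\le(\sum_ew_er_eJ_e^2)(\sum_er_e|f_e|^{4/3})$. By the Cauchy--Schwarz inequality again, the expectation in~\eqref{e.CR} is at least $(\E[\Sigma e^{-\Sigma/4}])^2/(2\|f\|_{4/3}^{4/3})$. The law of $F$ is log-concave, so $3\E\Sigma^2=\E F^4\le C$. Jensen's inequality for the probability measure $\Sigma\,d\P$ gives $\E[\Sigma e^{-\Sigma/4}]\ge e^{-\E\Sigma^2/4}\ge c$. As $\|w\|_2^2=\|f\|_{4/3}^{4/3}$, this proves~\eqref{e.lower}.
\end{proof}

The characteristic function $\varphi_0$ of any normal law satisfies $|\varphi_0(\sqrt2)|=|\varphi_0(1)|^2$. Therefore
\begin{equation}\label{e.six}
\varphi(\sqrt2)-\varphi(1)^2\le6\inf_{m,v}\dtv(F,\Nor(m,v)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.rate}]
Let $\ahom$ be a subsequential limit of $\ahom_N$, and let $f$ be a finitely supported real field on $\Z^d$. By~\eqref{e.spectral}, Proposition~\ref{p.symbol} and Lemma~\ref{l.limit},
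\begin{equation}\label{e.varinf}
\Bigl|\var_\mu\langle f,\nabla\phi\rangle-\frac1{\ahom}\int|\n_k\cdot\hat f(k)|^2\frac{dk}{(2\pi)^d}\Bigr|\le C\int|k|^2\Lambda(1/|k|)\,|\n_k\cdot\hat f(k)|^2\,dk ,
\end{equation}
with integrals over $[-\pi,\pi]^d$. Total variation is lower semicontinuous under weak convergence. So Proposition~\ref{p.one} also passes to the limit, with an integral in place of the sum.

Write $F_R=\langle f_R,\nabla\phi\rangle$. By Poisson summation, $\hat f_R(k)_j=R^{d/2}e^{-ik_j/2}\,\hat\f_j(Rk)+O(R^{-A})$ for every $A$, uniformly on $[-\pi,\pi]^d$. Also
\[
(\n_k)_j\,e^{-ik_j/2}=|k|^{-1}\bigl(k_j-\tfrac i2k_j^2\bigr)+O(|k|^2).
\]
Insert these in~\eqref{e.varinf} and rescale $k$ by $R$. We obtain
\[
\var F_R=\frac1{\ahom}\Bigl\|(-\Delta)^{-1/2}\Bigl(\nabla\cdot\f-\frac1{2R}\sum_j\partial_j^2\f_j\Bigr)\Bigr\|_{L^2(\R^d)}^2+O\bigl(R^{-2}\Lambda(R)\bigr),
\]
which is~\eqref{e.var}. This identifies $\ahom$ in terms of $\mu$, so the whole sequence $\ahom_N$ converges.

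Next, $(\int|\hat f_R|^{4/3})^3\le CR^{-d}$, $\|f_R\|_{4/3}^4\le CR^d$ and $\var F_R\to\sigma^2>0$. So~\eqref{e.rate} follows from Proposition~\ref{p.one} and~\eqref{e.six}. Finally, $\dtv(\Nor(0,1+t),\Nor(0,1))=|t|/\sqrt{2\pi e}+O(t^2)$. Together with~\eqref{e.rate} and~\eqref{e.var}, this gives~\eqref{e.limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.point}]
Let $f$ be the unit flow along a path from $0$ to $x$. Then
\[
|\n_k\cdot\hat f(k)|^2=\frac{|e^{ik\cdot x}-1|^2}{4\sum_j\sin^2(k_j/2)}\le C|k|^{-2}.
\]
The right side of~\eqref{e.varinf} is therefore bounded, and the integral on the left is $\pi^{-1}\log|x|+O(1)$. Also $v_x\geq c\log|x|$, because $m_N\geq c$. Since $|k|^{-4/3}$ is integrable, \eqref{e.upper} bounds the distance by $Cv_x^{-2}$.

For the lower bound, normalize $f$ on the torus and use~\eqref{e.CR}, with $w$ the indicator of the four edges at the origin. One of these edges carries a current of size at least $cv_x^{-1/2}$. With probability at least $\frac12$, we have $\Sigma\le4$ and $s>\frac1{16}$ on all four edges. So the right side of~\eqref{e.CR} is at least $cv_x^{-2}$. We conclude by letting $N\to\infty$ and applying~\eqref{e.six}.
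\end{proof}

\subsection{Many linear statistics}

\begin{proposition}\label{p.many}
Let $f^1,\dots,f^n$ be real fields such that $F:=(\langle f^a,\nabla\phi\rangle)_{a\le n}$ has covariance matrix $I$ under $\mu_N$. Put $\J_e:=(J_e[f^a])_{a\le n}\in\R^n$ and $\Gamma:=\sum_er_e|\J_e|^6$. Then, with a universal constant $C$,
\[
\dtv(F,\Nor(0,I))\le C\|\Gamma\|_{L^2}^{1/2}.
\]
\end{proposition}

\begin{proof}
We may assume that $\|\Gamma\|_{L^2}\le1$. Given $s$, the vector $F$ is Gaussian with covariance $\Sigma=\sum_er_e\J_e\otimes\J_e$. Let $\A:=\Sigma-I$. By~\eqref{e.derivT}, $\A_e:=\partial_e\A=2s_e\J_e\otimes\J_e$. By Lemma~\ref{l.crude} the $\J_e$ are bounded, so $\A$ is locally Lipschitz on the closed orthant and has polynomial growth. Using Proposition~\ref{p.BL}, we write $s=\Theta(\zeta)$, where $\zeta$ is a standard Gaussian vector and $\Theta$ is $1$-Lipschitz. Define
\[
\mathcal M:=\tr\Bigl(\sum_e\A_e^2\Bigr)^2=16\sum_{e,e'}r_er_{e'}|\J_e|^2|\J_{e'}|^2(\J_e\cdot\J_{e'})^2 .
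\]

\emph{Step 1. The size of $\A$.} We apply~\eqref{e.pisier} with the convex function $\A\mapsto\tr\A^4$. Given $\zeta$, the vector $D\Theta(\zeta)\zeta'$ is Gaussian with covariance at most $I$. By Jensen's inequality we may replace it by $\zeta'$. Wick's formula then gives
\[
\E\tr\A^4\le C\,\E\tr\Bigl(\sum_e\zeta'_e\A_e\Bigr)^4\le3C\,\E\mathcal M .
\]
We have $2|\J_e|^2|\J_{e'}|^2\le|\J_e|^4+|\J_{e'}|^4$ and $\sum_{e'}r_{e'}(\J_e\cdot\J_{e'})^2=\J_e\cdot\Sigma\J_e$. So $\mathcal M\le16\|\Sigma\|_{\mathrm{op}}\Gamma$. Since $\|\Sigma\|_{\mathrm{op}}\le1+(\tr\A^4)^{1/4}$, we obtain $\E\mathcal M\le C\|\Gamma\|_{L^2}(1+(\E\mathcal M)^{1/4})$. As $\E\mathcal M$ is finite, this implies
\begin{equation}\label{e.M}
\E\tr\A^4+\E\mathcal M\le C\|\Gamma\|_{L^2}.
\end{equation}

\emph{Step 2. Truncation.} Let $\tilde\A$ be obtained from $\A$ by clipping its eigenvalues to $[-\frac12,\frac12]$. Since $(|t|-\frac12)_+\le t^2$ and $\E\A=0$,
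\begin{equation}\label{e.clip}
\P[\tilde\A\ne\A]\le16\,\E\tr\A^4,\qquad\|\E\tilde\A\|_{\HS}\le(\E\tr\A^4)^{1/2}.
\end{equation}
Clipping is the projection onto a convex set, so it is $1$-Lipschitz for the Hilbert--Schmidt norm. Let $\mathsf D(\zeta)$ be the differential of $\zeta\mapsto\tilde\A$. Almost everywhere, its singular values are dominated by those of the map $v\mapsto\sum_ev_e\A_e$. Its Schatten $4$-norm therefore satisfies
\begin{equation}\label{e.schatten}
\|\mathsf D\|_{S_4}^4\le\sum_{e,e'}(\tr\A_e\A_{e'})^2=16\sum_{e,e'}r_er_{e'}(\J_e\cdot\J_{e'})^4\le\mathcal M .
\end{equation}

\emph{Step 3. Interpolation.} Fix a Borel set $\mathcal B\subseteq\R^n$. For a symmetric matrix $H$ with $\|H\|_{\mathrm{op}}\le\frac12$, let $p_H$ be the density of $\Nor(0,I+H)$, and let $\Psi(H):=\int_{\mathcal B}p_H$. By the heat equation, the $j$th derivative of $\Psi$ is the tensor $2^{-j}\int_{\mathcal B}\nabla^{2j}p_H$.

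After the change of variables $x\mapsto(I+H)^{-1/2}x$, Bessel's inequality for the Hermite polynomials bounds the Hilbert--Schmidt norm of $\int_{\mathcal B}\nabla^{2j}p_H$ by $2^j\sqrt{(2j)!}$. Thus $\|D\Psi\|_{\HS}$ and $\|D^2\Psi\|_{\HS}$ are bounded by universal constants. By~\eqref{e.cov}, for $t\in[0,1]$,
\[
\frac d{dt}\E\Psi(t\tilde\A)=\bigl\langle\E D\Psi(t\tilde\A),\E\tilde\A\bigr\rangle_{\HS}+t\int_0^1\E\tr\bigl(D^2\Psi(t\tilde\A)\,\mathsf D(\zeta)\mathsf D(\zeta_\rho)^{\mathsf T}\bigr)\,d\rho .
\]
Since $\|\mathsf D(\zeta)\mathsf D(\zeta_\rho)^{\mathsf T}\|_{\HS}\le\|\mathsf D(\zeta)\|_{S_4}\|\mathsf D(\zeta_\rho)\|_{S_4}$, the bounds~\eqref{e.M}--\eqref{e.schatten} show that the right side is $O(\|\Gamma\|_{L^2}^{1/2})$. We integrate in $t$ and use $|\P[F\in\mathcal B]-\E\Psi(\tilde\A)|\le\P[\tilde\A\ne\A]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.modes}]
(a) We may assume that $K=-K$ modulo $2\pi\Z^d$. Let $f^1,\dots,f^n$, with $n=|K|$, be the nonzero fields among $\nabla\cos(k\cdot x)$ and $\nabla\sin(k\cdot x)$, one pair for each $\{k,-k\}\subseteq K$. We normalize them so that the statistics $\langle f^a,\nabla\phi\rangle$ have variance $1$. These statistics are uncorrelated, and they are in linear bijection with $(\hat\phi(k))_{k\in K}$.

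Since $m_N\ge c$, each $f^a$ is a combination of two plane waves with coefficients at most $CN^{-d/2}$. By~\eqref{e.wave}, $\||\J_e|^2\|_{L^{12}}\le CnN^{-d}$. Therefore
\[
\|\Gamma\|_{L^2}\le\sum_e\|r_e\|_{L^4}\,\||\J_e|^2\|_{L^{12}}^3\le Cn^3N^{-2d},
\]
and Proposition~\ref{p.many} applies.

\smallskip
(b) Under $\gamma_N$ and under $\gamma_N^{\mathrm{GFF}}$ the same statistics are independent. Their variances are $1$ and $(\ahom_Nm_N(k))^{-1}\in[c,C]$, respectively. By Pinsker's inequality and Proposition~\ref{p.symbol},
\[
d_{K_\ell}(\gamma_N,\gamma_N^{\mathrm{GFF}})\le C\Bigl(\sum_{k\in K_\ell}|m_N(k)-\ahom_N^{-1}|^2\Bigr)^{1/2}\le C(N/\ell)^{d/2}\ell^{-2}\Lambda(\ell).
\]
The bound in (a) is at most $C(N/\ell)^{d/2}\ell^{-d}$, and $d\ge2$. This proves (b).

\smallskip
(c) Let $\psi$ be a smooth radial function, supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. Let $f$ be supported on the edges of direction $1$, with
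\[
f(x,x+e_1):=c_0\,\ell^{d/2}N^{-d}\sum_{k\in\T^*}\psi(\ell k)e^{ik\cdot x}.
\]
We choose $c_0$ so that $\var_{\mu_N}\langle f,\nabla\phi\rangle=1$. By~\eqref{e.spectral} and the bounds on $m_N$, we have $c\le c_0\le C$. Then $\|f\|_2\le C$, and $\|f\|_1\le C\ell^{d/2}$ by Poisson summation. Hence $\|f\|_{4/3}^4\le\|f\|_1^2\|f\|_2^2\le C\ell^d$.

Let $f^x$ be the translate of $f$ by $x$. For $t\in\{1,\sqrt2\}$, consider the test statistic
\[
\Xi_t:=N^{-d}\sum_{x\in\T}\cos\bigl(t\langle f^x,\nabla\phi\rangle\bigr),
\]
which depends only on the modes in $K_\ell$. The number $\E\Xi_{\sqrt2}-(\E\Xi_1)^2$ vanishes under $\gamma$. Under $\mu_N$ it is at least $c\ell^{-d}$, by~\eqref{e.lower}. So for one of the two values of $t$, the means of $\Xi_t$ under the two measures differ by some $a\ge c\ell^{-d}$.

We next bound the variances. The derivative of $\Xi_t$ with respect to $\nabla\phi(e)$ is at most $CN^{-d}\ell^{d/2}$ in absolute value. Under $\gamma$ the covariance of $\nabla\phi$ is at most $2$, and given $s$ it is at most $r$. The Gaussian Poincar\'e inequality therefore bounds both $\var_\gamma\Xi_t$ and $\E\var(\Xi_t\mid s)$ by $C(\ell/N)^d$. Moreover, $\E[\Xi_t\mid s]=N^{-d}\sum_x\exp(-\frac{t^2}2\langle f^x,Tf^x\rangle)$. By~\eqref{e.derivT} and Plancherel's identity in $x$,
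\[
\bigl|\partial_e\E[\Xi_t\mid s]\bigr|\le2N^{-d}s_e\sum_xJ_e[f^x]^2=2N^{-d}s_e\cdot N^{-d}\sum_{k\in\T^*}\bigl|J_e[\chi_k\hat f(k)]\bigr|^2 .
\]
By~\eqref{e.wave}, the $L^2$ norm of the right side is at most $CN^{-d}\|f\|_2^2$. So $\var\E[\Xi_t\mid s]\le CN^{-d}$ by~\eqref{e.SG}. Thus $\Xi_t$ has variance at most $v:=C(\ell/N)^d$ under both measures.

Center $\Xi_t$ at the midpoint of its two means, and integrate it against the difference of the two measures. The Cauchy--Schwarz inequality gives $a^2\le(4v+a^2)\,d_{K_\ell}(\mu_N,\gamma)$. Since $a^2/v\ge cN^d\ell^{-3d}$, this proves (c). The last assertion follows from (a), (c) and $|K_\ell|\le C(N/\ell)^d$.
\end{proof}

\appendix
\section{Standard inequalities}

\begin{proposition}[Brascamp--Lieb~\cite{BL}; Caffarelli~\cite{Caf}]\label{p.BL}
Let $\nu$ be a probability measure with density $e^{-|s|^2/2-\Phi(s)}$ on an open convex subset of a Euclidean space, where $\Phi$ is convex. Then $\var_\nu X\le\E_\nu|\partial X|^2$ for locally Lipschitz $X\in L^2(\nu)$. Moreover, $\nu$ is the image of the standard Gaussian measure under a $1$-Lipschitz map.
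\end{proposition}

The $L^p$ inequality in~\eqref{e.SG}, for $X\in L^p$, follows by applying the variance bound to $|X-\E X|^{p/2}$ and using H\"older's inequality.

\begin{lemma}[Gaussian interpolation; see~\cite{Cha,Pis}]
Let $\zeta,\zeta'$ be independent standard Gaussian vectors, and let $\zeta_\rho:=\rho\zeta+\sqrt{1-\rho^2}\,\zeta'$. For real functions $X,Y$, a vector-valued function $H$, all locally Lipschitz with polynomially bounded derivatives, and a convex function $\Psi$,
\begin{gather}
\cov(X(\zeta),Y(\zeta))=\int_0^1\E\bigl[\nabla X(\zeta)\cdot\nabla Y(\zeta_\rho)\bigr]\,d\rho,\label{e.cov}\\
\E\Psi\bigl(H(\zeta)-\E H(\zeta)\bigr)\le\E\Psi\bigl(\tfrac\pi2DH(\zeta)\zeta'\bigr).\label{e.pisier}
\end{gather}
\end{lemma}

\begin{lemma}[Sobolev--Poincar\'e inequality]\label{l.sobolev}
Let $d\ge2$, and let $B$ be one of the subsets $\cu_{2L}$, $\cu_{3L}$, $\cu_{2L}\setminus\cu_L$ of $\Z^d$, with $L\geq2$. With $q_\pm=2d/(d\mp1)$,
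\[
\inf_{t\in\R}\|u-t\|_{\uL^{q_+}(B)}\le C(d)\,L\,\|\nabla u\|_{\uL^{q_-}(B)},
\]
where the gradient is taken over the edges with both endpoints in $B$.
\end{lemma}

\end{document}
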